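\documentclass[letterpaper,11pt,onecolumn,oneside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{Optimal cut-set bounds for network error correction with unequal link capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper considers communication from one source to one sink over a network with arbitrary link capacities, when an adversary controls at most $z$ links. The best upper bound that a cut can provide is the capacity of an associated zig-zag network. A new cut-set bound is given, which can improve those of Kim, Ho, Effros and Avestimehr and of Yang, Ho and Huang by an unbounded factor. It is the exact capacity of every zig-zag network with sufficiently large feedback links and, when $z=1$, of every zig-zag network. The capacity of the four-node network is found for all feedback capacities when $z\le2$, and for every $z$ when the forward links into the sink have equal capacities. In contrast, a reduction from index coding, combined with a theorem of Yashfe, shows that it is undecidable whether the capacity of a general zig-zag network reaches a given value.
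\end{abstract}

\section{Introduction}

A network error-correcting code must deliver a message although an adversary rewrites the symbols on an unknown set of at most $z$ links. Yeung and Cai~\cite{YC} showed that when all links have unit capacity, the adversary reduces the min-cut capacity by exactly $2z$. Kim, Ho, Effros and Avestimehr~\cite{KHEA} studied unequal link capacities, and Kosut, Tong and Tse~\cite{KTT} studied the related problem of adversarial nodes. In both settings linear codes are insufficient. Moreover, links that cross a cut in the reverse direction affect the capacity, because they let nodes that know the message check what was received.

To account for such feedback links, the authors of~\cite{KHEA} introduced zig-zag networks, in which communication on each side of a cut is reliable and unbounded but respects the direction of the links. Their main theorem is a cut-set bound that does not involve the capacities of the feedback links. They gave matching codes for four-node networks with feedback capacity above a threshold, and for certain layered networks under conditions on the number of links in the layers. They left open both general zig-zag networks and four-node networks with small feedback links. A bound that involves the feedback capacities was announced in a footnote of~\cite{KHEA} and developed in~\cite{HKYEA,YHH}. The matching codes of Yang, Ho and Huang~\cite{YHH} apply, in a range of parameters, to four-node networks with one feedback link and equal capacities within each forward layer.

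In this work we ask for the optimal cut-set bound, that is, for the capacity of an arbitrary zig-zag network. (An analogous question for secrecy was studied in~\cite{HHLK}.) Two issues arise.

The first is how the adversary hides an error. In~\cite{KHEA} it attacks the feedback links that immediately follow the error. It may be much cheaper to let the error be noticed, and to suppress the evidence at a bottleneck further downstream. In Section~III we derive a bound that allows the adversary any set of links separating the error from the uncorrupted part of the cut.

The second is how much a small feedback link can check. In Section~IV we combine the guess-and-forward idea of~\cite{KHEA}, in which only a bounded number of rounds are reported to the sink, with the inner-product tests of polytope codes~\cite{KTT,FKW}. These tests have vanishing rate. We show that they reduce a confusion between two error patterns seen by a feedback link to one in which only a single pattern is present.

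In Section~V we prove that the code meets the bound on every zig-zag network in which each feedback link can carry any $z$ of the forward links that it observes. There is no condition on the topology or on the number of links. For $z=1$ no condition on capacities is needed either. We then find the capacity of the four-node network with any number of feedback links of any capacities, provided that $z\le2$ or that the forward links into the sink have equal capacities. This covers the whole family considered in~\cite{YHH}. For $z=2$ the answer requires a further bound, in which the feedback capacity has coefficient $1/2$.

In Section~VI we show that some restriction is unavoidable. We reduce index coding to the capacity of zig-zag networks, and deduce from a theorem of Yashfe~\cite{Yashfe} that comparing this capacity with a given integer is undecidable. The closest earlier hardness result is due to Huang, Langberg and Kliewer~\cite{HLK}. It concerns the feasibility of an exact rate in a network with protected links, and they show that their reduction does not preserve capacity. Ours concerns the capacity itself, and holds when the adversary may choose any $z$ links. Section~VII lists the cases that remain open.

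\section{Preliminaries}

A network is a finite directed acyclic multigraph with a source $s$ that has no incoming links and a sink $t$ that has no outgoing links. Link $l$ has capacity $r(l)>0$, and $r(L)=\sum_{l\in L}r(l)$. A code of length $n$ has a message set $\mathcal X$, and an alphabet of size at most $2^{nr(l)}$ for each link $l$. The input of a link is a function of the outputs of the links entering its tail, or of the message if its tail is $s$.

Fix $z\ge1$. An \emph{execution} consists of a message, a set $T$ of at most $z$ \emph{bad} links, and arbitrary outputs on those links. On every other link the output equals the input. The capacity $C$ is the supremum of $n^{-1}\log_2|\mathcal X|$ over codes for which $t$ recovers the message in every execution. Since the network is acyclic, this includes schemes that run for many rounds against a fixed bad set. A code can be repeated, so we may always take $n$ large.

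Partition the nodes into $S\ni s$ and $S^c\ni t$. Let $Q$ be the set of \emph{forward} links, from $S$ to $S^c$, and $Q^R$ the set of \emph{feedback} links, from $S^c$ to $S$. Together these are the \emph{cut links}.

\begin{definition}
A cut link $l$ is a \emph{parent} of a cut link $l'$ if a directed path, possibly of length zero, leads from the head of $l$ to the tail of $l'$ without using a cut link. The set of parents of $l'$ is $\pi(l')$. A \emph{chain} is a sequence of one or more cut links, each a parent of the next.
\end{definition}

Forward and feedback links alternate along a chain. Suppose that all bad links are cut links. Then the input of a forward link is a function of the message and the outputs of its parents, and the input of a feedback link is a function of the outputs of its parents alone. The sink sees a function of the outputs on $Q$. We call two such executions \emph{confusable} if they have different messages and the same outputs on $Q$.

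\begin{definition}
A \emph{zig-zag network} is a network with a cut such that the links within $S$ and within $S^c$ are reliable and unbounded, $s$ reaches every node of $S$ through these links, and every node of $S^c$ reaches $t$ through them.
\end{definition}

In a zig-zag network all functions of the above form can be implemented, and the sink sees every output on $Q$. So a code succeeds exactly when it has no confusable executions.

Any cut of any network gives a zig-zag network with the same cut links and parents, and with no smaller capacity: make the other links reliable and unbounded, and add such links from $s$ and to $t$. Conversely, a zig-zag network becomes an ordinary network of the same capacity if each reliable link is replaced by $2z+1$ parallel links of capacity $r(Q\cup Q^R)$, decoded by majority. Hence the capacity of the zig-zag network is the best upper bound obtainable from the cut links, their capacities and their parents.

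\section{Upper bounds}

We describe an attack by the roles that links play in two executions. Links in $E$ are erased in both. In execution $i$, links in $Z_i$ imitate the other execution, and links in $K_i$ stop the resulting disturbance. The two messages are chosen to agree on the links in $P$ and $H$.

\begin{definition}\label{def:config}
Let $Q=P\cup E\cup Z_1\cup Z_2$ be a partition into possibly empty sets, let $K_1,K_2\subseteq P\cup Q^R$, and let $H\subseteq Q^R$. Let $Y_i$ be the set of last links of chains that start in $Z_i$ and avoid $E\cup K_i\cup H$. These sets form a \emph{configuration} if
\begin{enumerate}
\item $|E\cup Z_i\cup K_i|\le z$ for $i=1,2$;
\item $Y_i\cap P=\emptyset$ for $i=1,2$;
\item for each $f\in H$, the set $\pi(f)$ is disjoint from $Y_1$ or from $Y_2$.
\end{enumerate}
The \emph{value} of the configuration is $r(P)+r(H)$, and $U_z(Q)$ is the least value of a configuration.
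\end{definition}

\begin{theorem}[Cut-set upper bound]\label{thm:upper}
For every cut of an acyclic network, $C\le U_z(Q)$.
\end{theorem}

\begin{IEEEproof}
Fix a configuration, and suppose that $|\mathcal X|>2^{n(r(P)+r(H))}$. In the \emph{reference execution} of a message, the links of $E$ output fixed symbols and there are no other errors. Some two messages $w_1\ne w_2$ have the same reference outputs on $P\cup H$.

We build two executions together, link by link in topological order. Execution $i$ has message $w_i$ and bad set $E\cup Z_i\cup K_i$. Each link of $E\cup K_i$ gives its reference output for $w_i$. Each link of $Z_i$ copies its output from the other execution, where it is not bad. We prove by induction that for each cut link $l$:
\begin{itemize}
\item[(a)] if $l\notin Y_i$, its output in execution $i$ is its reference output for $w_i$;
\item[(b)] if $l\in Q$, its outputs in the two executions agree.
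\end{itemize}

Claim (a) is immediate for $l\in E\cup K_i$. Any other $l\notin Y_i$ is not bad in execution $i$, since $Z_i\subseteq Y_i$. If $l\notin H$, no parent of $l$ is in $Y_i$, and (a) follows by induction. If $l\in H$, choose $j$ with $\pi(l)\cap Y_j=\emptyset$. In execution $j$ the input of $l$ is its reference value for $w_j$, which equals its reference value for $w_i$. Since $l$ is a feedback link, (b) for its parents shows that its input is the same in both executions. This proves (a).

Claim (b) holds by construction outside $P$. On $P$ it follows from (a), condition~2 and the choice of $w_1,w_2$. Thus the executions are confusable.
\end{IEEEproof}

Theorem~1 of~\cite{KHEA} is a special case: take $E$ to be its erased set, $K_i$ its set $W_i$, and $H=\emptyset$. Theorem~1 of~\cite{YHH} follows on taking $E=K_1=K_2=\emptyset$ and $H=W_1\cup W_2$, in the notation of that paper.

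The following zig-zag network shows that the improvement can be unbounded. Let $z=3$. For $i=1,2$ there are two forward links of capacity $\Lambda$ from $s$ to $A_i$, three feedback links from $A_i$ to $B_i$, and one unit forward link $g_i$ from $B_i$ to $A_3$. There are three feedback links from $A_3$ to $B_3$, and seven unit forward links from $B_3$ to $t$. All feedback links have capacity $2\Lambda$. The reliable links go from $s$ to each $B_j$ and from each $A_j$ to $t$.

Taking $Z_i$ to be the two links into $A_i$, and $K_i=\{g_i\}$, gives $C\le9$. In the bound of~\cite{KHEA}, one of the last seven links always remains. So a link into $A_i$ can be placed in $Z_1$ or $Z_2$ only if $g_i$ is erased, since otherwise three feedback links must be attacked along with it. An erasure counts in both executions. Discarding all four large links therefore takes at least $8>2z$ errors in total, and that bound is at least $\Lambda$. So is the bound of~\cite{YHH}, which includes the feedback links that follow any discarded large link.

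\section{Coding strategy}

We describe one code for all zig-zag networks. We assume that the capacities and the target rate $R$ are integers, with $1\le R\le r(Q)$. This loses nothing. The rates in Section~V are continuous and homogeneous in their parameters, and the hypotheses there survive multiplying the parameters by a large integer and rounding down.

\subsection{Payloads, digests and lists}

Let $V=\bigoplus_{e\in Q}\mathbb R^{r(e)}$. For $L\subseteq Q$, let $V_L$ be the subspace supported on $L$, and let $v_L$ be the projection of $v$ onto it. We use the same notation for matrices with columns in $V$.

Each feedback link $f$ has an integer $r(f)\times r(Q)$ matrix $\Phi_f$, to be chosen later, whose columns outside $\pi(f)$ vanish. For $W\subseteq Q^R$, let $\Phi_W$ be the matrix obtained by stacking the $\Phi_f$ with $f\in W$. Only finitely many subspaces of $V$ can be defined by conditions of the forms
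\begin{equation}\label{eq:conditions}
v_L=0,\qquad \Phi_Wv_N\in\Phi_WV_E\qquad(L,N,E\subseteq Q,\ W\subseteq Q^R).
\end{equation}
Choose an integer $r(Q)\times R$ matrix $G$ of rank $R$ whose column space meets each such subspace of codimension at least $R$ only in zero. This is possible because each requirement fails only on a proper algebraic subset. We call the nonzero vectors in the column space \emph{codevectors}. In particular, no codevector vanishes on a set $L$ with $r(L)\ge R$.

A block has $\ell$ rounds. The message of each round is a matrix $M\in\{1,\dots,\ell\}^{R\times\ell}$ with $MM^\top=\Gamma$, where $\Gamma$ is the most frequent value of this product. There are at least $\ell^{R\ell-3R^2}$ such matrices. Each forward link carries its rows of $X=GM$, called its \emph{payload}. The payload alphabet consists of the integer matrices with entries at most a suitable constant times $\ell$ in absolute value. If $\hat X$ is the matrix of received payloads, feedback link $f$ carries the \emph{digest}
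\[
\bigl(\Phi_f\hat X,\ \hat X_{\pi(f)}\hat X_{\pi(f)}^\top\bigr).
\]
We say that $E\subseteq Q$ \emph{explains} a round on $W\subseteq Q^R$ if the digests received on $W$ are those of a single payload matrix $\tilde X$ that agrees with $X$ outside $E$.

Each cut link also carries one \emph{list} of round numbers for the whole block. It begins by concatenating the lists received from its parents. A forward link $e$ then adds, for every $W\subseteq\pi(e)$ and $E\subseteq Q$, the first round that $E$ does not explain on $W$, if there is one. Finally, a forward link carries the true matrix $M$ of every round in its list. Its tail can do all this because it knows the message.

Proceeding in topological order, we can fix maximum list lengths that do not depend on $\ell$. Thus link $l$ needs $(r(l)+o(1))\ell^2\log_2\ell$ bits, and the message has $(R-o(1))\ell^2\log_2\ell$ bits. If the code has no confusable executions, then $C\ge R$.

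\subsection{Confusable executions}

Suppose that two executions with bad sets $T_1,T_2$ are confusable. Call a round \emph{critical} if their messages differ in that round. Put $E=T_1\cap T_2\cap Q$. Let $P$ consist of the forward links outside $E$ whose transmitted payloads agree in the two executions in every round, and whose received list contains no critical round. Put
\[
Z_i=(Q\cap T_i)\setminus(P\cup E).
\]
Call a chain \emph{$i$-open} if it ends in $P$ and avoids $T_i$. In a given round, $X^{(i)}$ denotes the matrix transmitted in execution $i$.

\begin{lemma}\label{lem:lists}
(a) Every forward link outside $T_1\cup T_2$ lies in $P$, so $P,E,Z_1,Z_2$ partition $Q$. In every round, $\hat X$ agrees with $X^{(i)}$ outside $Z_i\cup E$.

(b) Suppose that an $i$-open chain starts at a forward link $e$. Then, in execution $i$, the list sent on $e$ contains no critical round, and $E$ explains every round on $\pi(e)\setminus T_i$.
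\end{lemma}

\begin{IEEEproof}
(a) A forward link outside $T_1\cup T_2$ has the same input in both executions. So its payloads agree, and the messages agree in every round that it lists. For the second assertion, a link of $Z_{3-i}$ is not bad in execution $i$. A link of $P$ is not bad in at least one execution, and its two transmitted payloads agree.

(b) The list sent on $e$ is copied along the chain to a link of $P$, so it contains no critical round. If $E$ failed to explain some round on $\pi(e)\setminus T_i$, the first such round would be listed, and hence would not be critical. But in a round that is not critical, $\hat X$ agrees with $X^{(i)}$ outside $E$ by (a), so $\tilde X=\hat X$ is an explanation.
\end{IEEEproof}

Fix a critical round and let $D=X^{(2)}-X^{(1)}\ne0$. A \emph{difference vector} is a nonzero vector in the column space of $D$. Every difference vector is a codevector that vanishes on $P$. In particular,
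\begin{equation}\label{eq:small}
r(P)<R.
\end{equation}
Part (b) of the next lemma is the purpose of the inner products. It holds however small the feedback link is.

\begin{lemma}\label{lem:split}
Suppose that an $i$-open chain starts at a forward link $e$, and let $W\subseteq\pi(e)\setminus T_i$.

(a) Every difference vector $v$ satisfies $\Phi_Wv_{Z_i}\in\Phi_WV_E$.

(b) For each $f\in W$, some difference vector vanishes on $Z_1\cap\pi(f)$ or on $Z_2\cap\pi(f)$.
\end{lemma}

\begin{IEEEproof}
Let $\tilde X$ be the explanation given by Lemma~\ref{lem:lists}. Then $\Phi_W(\hat X-\tilde X)=0$, and $\hat X-\tilde X$ is $\pm D_{Z_i}$ plus a matrix supported on $E$. This proves (a).

For (b), put $N_j=Z_j\cap\pi(f)$. The matrices $\hat X$ and $\tilde X$ have the same inner products between rows in $N_1$ and rows in $N_2$. Also $X^{(1)}X^{(1)\top}=X^{(2)}X^{(2)\top}=G\Gamma G^\top$. Therefore
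\[
X^{(2)}_{N_1}X^{(1)\top}_{N_2}=X^{(i)}_{N_1}X^{(i)\top}_{N_2}=X^{(1)}_{N_1}X^{(1)\top}_{N_2},
\qquad\text{so}\qquad D_{N_1}X^{(1)\top}_{N_2}=0.
\]
Suppose that a row vector $\delta$ lies in the row spaces of both $D_{N_1}$ and $D_{N_2}$. Write $\delta=\lambda D_{N_2}$ and $u=\lambda X^{(1)}_{N_2}$. The last identity gives $\langle\delta,u\rangle=0$. On the other hand, $u+\delta=\lambda X^{(2)}_{N_2}$ has the same norm as $u$. Hence $\delta=0$.

If $D_{N_1}=0$, any difference vector will do. Otherwise the row space of $D_{N_1}$ is not contained in that of $D_{N_2}$. So there is a vector $y$ with $D_{N_2}y=0$ and $D_{N_1}y\ne0$, and we take $v=Dy$.
\end{IEEEproof}

\section{Capacity of some families of networks}

\subsection{Zig-zag networks}

\begin{theorem}\label{thm:zigzag}
A zig-zag network has capacity $C=U_z(Q)$ in each of the following cases.

(a) For every feedback link $f$ and every $L\subseteq\pi(f)$ with $|L|\le z$, we have $r(f)\ge r(L)$. In this case the minimum defining $U_z(Q)$ is attained with $H=\emptyset$.

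(b) $z=1$.
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{thm:upper}, only achievability remains. In each case we choose $R$ and the matrices $\Phi_f$, and assume that the code has two confusable executions.

Case (a). Let $R$ be the least value of a configuration with $H=\emptyset$. Choose $\Phi_f$ injective on $V_L$ for all $L\subseteq\pi(f)$ with $|L|\le z$; a Vandermonde matrix on the coordinates of $\pi(f)$ suffices. Put $K_i=T_i\setminus(E\cup Z_i)$, which is a subset of $P\cup Q^R$. We claim that these sets form a configuration with $H=\emptyset$. This will contradict~\eqref{eq:small}.

Only condition~2 needs proof. Suppose that a chain from $Z_i$ to $P$ avoids $E\cup K_i$. Let $e_0$ be its last link in $Z_i$, and let $f,e$ be the next two links. Then $f\notin T_i$, and an $i$-open chain starts at $e$. The list received on $e_0$ is copied to $e$, so by Lemma~\ref{lem:lists} it contains no critical round. By the same lemma, every round has an explanation $\tilde X$ on $f$. The matrix $\hat X-\tilde X$ is supported on $Z_i\cup E$, a set of at most $z$ links, and is annihilated by $\Phi_f$. It therefore vanishes on $\pi(f)$. On $e_0$ it is the difference of the two transmitted payloads. Hence $e_0\in P$, contrary to $e_0\in Z_i$.

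Case (b). Let $R=U_1(Q)$. Choose the free entries of the $\Phi_f$ generically, so that $\Phi_W$ has rank $\min\{r(W),r(e)\}$ on $V_{\{e\}}$ whenever $e$ is a parent of every link in $W$. Erasing a single link $e$ is a configuration, so $r(Q)-r(e)\ge R$. Thus every codevector is nonzero on at least two links. It follows that $T_i=Z_i=\{e_i\}$ and $E=\emptyset$, and that every difference vector is nonzero on both $e_1$ and $e_2$.

Let $W_i$ be the set of links with parent $e_i$ from which a chain leads to $P$. Such a chain avoids $e_i$ by acyclicity, so Lemma~\ref{lem:split} applies to each link of $W_i$. Part (b) of that lemma gives $W_1\cap W_2=\emptyset$.

Take $H=W_1\cup W_2$ and $K_1=K_2=\emptyset$. No chain leads to $P$ from a link of $Y_i\setminus\{e_i\}$, since any chain from $e_i$ to $P$ has its second link in $W_i$. This gives condition~2. It also shows that a link of $H$ with a parent in $Y_i$ belongs to $W_i$, which gives condition~3. Hence $r(P)+r(W_1)+r(W_2)\ge R$.

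By Lemma~\ref{lem:split}(a), a difference vector $v$ satisfies
\[
v_P=0,\qquad \Phi_{W_1}v_{\{e_1\}}=0,\qquad\Phi_{W_2}v_{\{e_2\}}=0.
\]
Since $v_{\{e_i\}}\ne0$, the rank of $\Phi_{W_i}$ on $V_{\{e_i\}}$ is less than $r(e_i)$, and so equals $r(W_i)$. These equations therefore have codimension at least $R$, contrary to the choice of $G$.
\end{IEEEproof}

By part (a), the bound with $H=\emptyset$ is optimal, for every cut and every $z$, among all cut-set bounds that do not involve the feedback capacities.

The hypothesis in (a) counts all parents of a feedback link. In the layered networks of~\cite[Sec.~V-C]{KHEA} these include all earlier forward layers, whereas the assumption stated there covers only the preceding layer. That weaker assumption does not suffice for tightness. Take $z=3$ and alternate forward and feedback layers with capacities
\[
(\Lambda,\Lambda),\quad(2\Lambda),\quad(1,1,1,1,1,1,1),\quad(7,7,7,7),\quad(\Lambda,\Lambda,\Lambda,1,1,1,1).
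\]
Let $Z_1$, $K_1$ and $H$ be the first, second and fourth layers, and let $Z_2$ be the large links of the last. This gives $C\le39$. When $H=\emptyset$, a link of the first layer can leave $P$ only by being erased, and erasing both leaves two errors for three more large links. So every configuration with $H=\emptyset$ has value at least $\Lambda$.

\subsection{Four-node acyclic network}

The four-node network is the zig-zag network with $S=\{s,B\}$ and $S^c=\{A,t\}$ whose cut links form three nonempty sets: $F_1$ from $s$ to $A$, $W$ from $A$ to $B$, and $F_2$ from $B$ to $t$. Let $m=|W|$ and $b=|F_2|$. Write $r_k(L)$ for the capacity left in $L$ after its $k$ largest links are deleted, which is zero if $k\ge|L|$. Put $\alpha(k)=r_k(F_1)$, $\omega(k)=r_k(W)$ and $c(k)=r_k(F_2)$. With $k,d$ ranging over nonnegative integers, define
\begin{align*}
C_1&=\min_{k\le z}\{\alpha(k)+c(2z-2k)\},&
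C_3&=r_{2z-2m}(Q),\\
C_2&=\min_{k+d\le z}\{\alpha(k)+\omega(d)+c(2z-k-d)\},&
C_4&=\alpha(2z-b),
\end{align*}
where $C_3=\infty$ if $m>z$ and $C_4=\infty$ if $b>2z$.

\begin{theorem}\label{thm:four}
Consider a four-node network with arbitrary capacities on $F_1$ and $W$.

(a) If $z=1$, or if the $\min\{b,2z\}$ largest links of $F_2$ have equal capacities, then
\[
C=\min\{C_1,C_2,C_3,C_4\}.
\]

(b) If $z=2$, then
\[
C=\min\bigl\{C_1,C_2,C_3,C_4,\ \alpha(2)+c(1)+\tfrac12r(W)\bigr\}.
\]

(c) In all cases $C_0\le C\le C_0+r(W)$, where $C_0=\min\{C_3,C_4,\min_{k\le z}[\alpha(k)+c(2z-k)]\}$.
\end{theorem}

For example, let $z=2$ and let $F_1,W,F_2$ have capacities $(3,3)$, $(3)$ and $(3,1,1,1,1)$. Then $C=11/2$. No bound that is a sum of link capacities is tight here, so Theorem~\ref{thm:zigzag}(b) does not extend to $z=2$.

The achievability in all three parts comes from the next lemma. Its parameter $q(e)$ is the amount of link $e$ that enters the linear feedback. A larger value exposes more errors on $e$, but lets an erased link spoil more of the feedback. We write $q(L)=\sum_{e\in L}q(e)$ and $x^+=\max\{x,0\}$.

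\begin{lemma}\label{lem:four}
Let $0\le q(e)\le r(e)$ for $e\in F_1$. Suppose that $R\le\min\{C_3,C_4\}$, and that
\begin{equation}\label{eq:four}
R\le r\bigl(F_1\setminus(N\cup E')\bigr)+c(2z-|N|-2|E'|-d)+\min\bigl\{q(N),(\omega(d)-q(E'))^+\bigr\}
\end{equation}
for all disjoint $N,E'\subseteq F_1$ and integers $d\ge0$ with $|N|+|E'|+d\le z$. Then $C\ge R$.
\end{lemma}

\begin{IEEEproof}
We may assume that all parameters are integers. Let $\Phi_W$ use only $q(e)$ coordinates of each $e\in F_1$, and let all its square submatrices on these coordinates be nonsingular. Suppose that two executions are confusable.

If $W\subseteq T_1\cap T_2$, then $r(P)\ge C_3$. If $F_2\subseteq T_1\cup T_2$, then $r(P)\ge C_4$. Both contradict~\eqref{eq:small}. So some link of $F_2$ lies outside $T_1\cup T_2$, and it forms a chain that is both $1$-open and $2$-open. Also, some link of $W$ lies outside $T_1$ or outside $T_2$. By Lemma~\ref{lem:split}(b), after exchanging the executions if necessary, a difference vector $v$ vanishes on $Z_2\cap F_1$.

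Put $N=Z_1\cap F_1$, $E'=E\cap F_1$, $W'=W\setminus T_1$ and $d=|W\cap T_1|$. Then $v$ vanishes on $F_1\setminus(N\cup E')$. It vanishes on $F_2$ except for at most $(z-|N|-|E'|-d)+(z-|E'|)$ links. By Lemma~\ref{lem:split}(a), $\Phi_{W'}v_N\in\Phi_{W'}V_{E'}$. The codimension of this last condition in $V_N$ is
\[
\min\{q(N\cup E'),r(W')\}-\min\{q(E'),r(W')\}=\min\{q(N),(r(W')-q(E'))^+\}.
\]
Since $r(W')\ge\omega(d)$, the conditions on $v$ have total codimension at least $R$ by~\eqref{eq:four}. This contradicts the choice of $G$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:four}]
Step 1) We show that $C\le\min\{C_1,C_2,C_3,C_4\}$. In the following configurations we always take the largest available links, or all of them if there are too few. The remaining forward links form $P$, and other sets not mentioned are empty.
\begin{itemize}
\item For $C_1$, put $k$ links of $F_1$ in $E$, and $z-k$ links of $F_2$ in each $Z_i$.
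\item For $C_2$, put $k$ links of $F_1$ and $z-k-d$ links of $F_2$ in $Z_1$, and $z$ links of $F_2$ in $Z_2$. Put $d$ links of $W$ in $K_1$ and the rest in $H$.
\item For $C_3$, take $K_1=K_2=W$ and put $z-m$ forward links in each $Z_i$.
\item For $C_4$, divide $F_2$ together with $2z-b$ links of $F_1$ between $Z_1$ and $Z_2$.
\end{itemize}

Step 2) We prove (c) and (a). Lemma~\ref{lem:four} with $q=0$ gives $C\ge C_0$, and Step~1 with $d=0$ gives $C\le C_0+r(W)$.

Now let $R=\min\{C_1,C_2,C_3,C_4\}$, and let $\Psi$ denote the right side of~\eqref{eq:four}. If $N=\emptyset$, then $\Psi\ge C_1$ for any $q$. For $z=1$ take $q=r$. The only other case is $|N|=1$, $E'=\emptyset$, $d=0$, where $\Psi\ge\min\{\alpha(0)+c(1),C_2\}\ge R$.

If the largest links of $F_2$ have common capacity $\gamma$, take $q(e)=\min\{r(e),\gamma\}$. Put $k=|N|+|E'|$ and $\kappa=2z-k-|E'|-d$. Suppose first that the minimum in~\eqref{eq:four} is $q(N)$. Let $j$ be the number of links in $N$ with capacity above $\gamma$, and let $k'=j+|E'|$. Since $0\le\kappa-j\le2z-2k'$,
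\[
\Psi\ge\alpha(k')+j\gamma+c(\kappa)\ge\alpha(k')+c(\kappa-j)\ge C_1.
\]
Suppose instead that the minimum is its second term. If $2z-k-d>b$, then $\Psi\ge\alpha(k)\ge C_4$. Otherwise $c(\kappa)=c(2z-k-d)+\gamma|E'|$, and $\gamma|E'|\ge q(E')$ gives $\Psi\ge C_2$. This proves (a).

Step 3) We prove the additional upper bound in (b). Write $h=r(W)$. If $|F_1|=1$, the new term is at least $C_1$. Otherwise let $e_1,e_2$ be the two largest links of $F_1$, and $e_3$ the largest link of $F_2$. Choose a set $\mathcal X'$ of at least $|\mathcal X|2^{-n\alpha(2)}$ messages that agree on $F_1\setminus\{e_1,e_2\}$. Let $x_j(w)$ be the symbol sent on $e_j$ for message $w$. Let $\varphi(y_1,y_2)$ be the feedback sent when $A$ receives $y_j$ on $e_j$ and the common values on its other links. Define
\[
\mathcal X_j(u)=\{w\in\mathcal X':\ \varphi(y_1,y_2)=u\text{ for some }(y_1,y_2)\text{ with }y_j=x_j(w)\}.
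\]

Take distinct $w,w'\in\mathcal X_j(u)$, and let $(y_1,y_2)$ be a witness for $w'$. The adversary can deliver $(y_1,y_2)$ under $w$ by attacking $e_1$ and $e_2$. Under $w'$ it needs only $e_{3-j}$, and can use its second error to match the outputs on $e_3$. So when $B$ receives $u$, it must send different values on $F_2\setminus\{e_3\}$ for $w$ and $w'$. Hence $|\mathcal X_j(u)|\le2^{nc(1)}$.

Every pair $(w,w')\in\mathcal X'\times\mathcal X'$ lies in $\mathcal X_1(u)\times\mathcal X_2(u)$ for $u=\varphi(x_1(w),x_2(w'))$. Therefore $|\mathcal X'|^2\le2^{nh}2^{2nc(1)}$, which is the required bound.

Step 4) We prove achievability in (b). Let $R$ be the stated minimum, let $\theta=(R-\alpha(2)-c(1))^+\le h/2$, and take $q(e)=\min\{r(e),h-\theta\}$. If $N=\emptyset$ or $|N|=d=1$, then $\Psi\ge C_1$. In the remaining cases $d=0$.
\begin{itemize}
\item Let $N=\{e\}$ and $E'=\emptyset$. If $q(e)=r(e)$, then $\Psi=\alpha(0)+c(3)\ge C_1$. Otherwise $\Psi\ge\alpha(1)+c(3)+h-\theta$. This is at least $C_2$ when $\theta=0$. When $\theta>0$, the inequality $c(1)+c(3)\ge2c(2)$ gives
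\[
\Psi\ge[\alpha(1)+c(2)]+[\alpha(2)+h+c(2)]-R\ge C_1+C_2-R\ge R.
\]
\item Let $N=\{e\}$ and $|E'|=1$. The minimum in~\eqref{eq:four} is at least $\min\{r(e),\theta\}$. So $\Psi\ge\min\{\alpha(1)+c(1),\ \alpha(2)+c(1)+\theta\}\ge R$.
\item Let $|N|=2$. If $q(N)\ge h$, then $\Psi\ge C_2$. Otherwise some $e\in N$ has $q(e)=r(e)$, because $2(h-\theta)\ge h$. Deleting $e$ from $N$ does not increase $\Psi$, and leads to the first case.
\end{itemize}
Lemma~\ref{lem:four} completes the proof.
\end{IEEEproof}

\section{General zig-zag networks}

One would like a formula for the capacity of every zig-zag network. The next theorem shows that no algorithm can produce one in the form of, for example, a finite minimum of rational linear programs.

\begin{theorem}\label{thm:undecidable}
No algorithm decides, given a zig-zag network with integer capacities on its cut links and integers $z$ and $R$, whether $C\ge R$. The same holds for ordinary acyclic networks with integer capacities, in which any $z$ links may be attacked.
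\end{theorem}

The proof passes through index coding. An \emph{instance} consists of $a$ coordinates and demands $(S_j,i_j)$, $1\le j\le J$, where $J\ge1$, $S_j\subseteq[a]=\{1,\dots,a\}$ and $i_j\in[a]\setminus S_j$. A set $\Sigma\subseteq(\{0,1\}^n)^a$ is \emph{valid} if, for each $j$, members that agree on $S_j$ also agree on $i_j$. Let $\sigma$ be the supremum of $n^{-1}\log_2|\Sigma|$ over all $n$ and all valid $\Sigma$. The optimal broadcast rate of the instance is $a-\sigma$; see~\cite{AHLSW}.

\begin{lemma}\label{lem:reduction}
From an instance and an integer $h\ge1$, one can construct a zig-zag network with rational capacities and integers $z,R^*$ such that $C\ge R^*$ if and only if $\sigma\ge a-h$.
\end{lemma}

\begin{lemma}\label{lem:entropy}
No algorithm decides, given an instance and an integer $0<\rho<a$, whether $\sigma\ge\rho$.
\end{lemma}

Both lemmas are proved in the appendix. The first is self-contained. The second follows from the theorem of Yashfe~\cite{Yashfe} by a translation of the kind used in~\cite{CG,ESG}.

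\begin{IEEEproof}[Proof of Theorem~\ref{thm:undecidable}]
Combine the lemmas with $h=a-\rho$, and multiply the capacities and $R^*$ by a common denominator. For ordinary networks, replace the reliable links as in Section~II.
\end{IEEEproof}

\section{Conclusion}

We have determined the optimal cut-set bound among those that do not involve feedback capacities, and the optimal cut-set bound for a single adversarial link. We have also found the capacity of the four-node network, for all feedback capacities, when $z\le2$ or the forward links into the sink have equal capacities. For zig-zag networks without any restriction, comparing the capacity with a given rate is undecidable.

Our results do not determine the capacity of every four-node network. The remaining case has $z\ge3$, unequal links into the sink and small feedback links, and there Theorem~\ref{thm:four}(c) leaves a gap of at most the total feedback capacity. Also, $z$ grows with the instance in Lemma~\ref{lem:reduction}, and we do not know whether the problem is undecidable for a fixed $z$.

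\appendix

\emph{Proof of Lemma~\ref{lem:reduction}}: For $j\ge1$ let $D_j=[a]\setminus S_j$ and $E_j=D_j\setminus\{i_j\}$. Add an index $j=0$ with $S_0=[a]$ and $D_0=E_0=\emptyset$. We build a network in which two executions can be confusable only if, for some $j$, one attacks $D_j$ and the other attacks $E_j$.

Step 1) The network. Put $p=2a+1$, $k=2a+2$ and $z=p+k$. There are four kinds of forward links.
\begin{itemize}
\item There are $a$ unit \emph{data links} into a node $A$, identified with the coordinates. Each has its own tail.
\item For $0\le j\le J$ there is a set $G_j$ of $2p-|D_j|-|E_j|$ \emph{guards} into $t$. Each has its own tail. Their capacities are positive integers with $r(G_j)=2p-|E_j|$.
\item There are $2z+1$ unit links from a node $B$ to $t$.
\item For $0\le j\le J$ there are two sets $L_j,L_j'$, each of $k$ \emph{heavy links} out of $s$. Each heavy link has its own head. Its capacity $\Lambda$ is the total capacity of the links of the first three kinds.
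\end{itemize}
There are $2z+1$ feedback links of capacity $h/(2z+1)$ from $A$ to $B$. The links of $D_j\cup G_j$ \emph{watch} every link of $L_j$, and the links of $E_j\cup G_j$ watch every link of $L_j'$. This means that $2z+1$ feedback links of capacity $\Lambda$ go from the head of the heavy link to the tail of the watching link. Reliable links go from $s$ to all other tails of forward links, and to $t$ from all other heads of forward links. The network is acyclic. Set
\[
\Delta=2k\Lambda+2p,\qquad R^*=r(Q)-\Delta.
\]

Step 2) Suppose that $\sigma\ge a-h$. By taking products and padding, we obtain for all large $n$ a valid set $\Sigma$ of size at least $2^{n(a-h-o(1))}$. Its translates are valid, and $O(an2^{an}/|\Sigma|)$ random translates cover $(\{0,1\}^n)^a$ with positive probability. So each $y$ has a \emph{label} of at most $(h+o(1))n$ bits, naming a translate that contains it. The label and $y_{S_j}$ determine $y_{i_j}$.

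Encode the message by a Reed--Solomon code over $\mathbb F_{2^n}$ of length $r(Q)$, dimension $R^*$ and distance $\Delta+1$. Each forward link $e$ carries $r(e)$ code symbols. We add the following checks, which exceed the link capacities by only $o(n)$ bits. Sending \emph{reliably} means repeating on $2z+1$ parallel links.
\begin{itemize}
\item The output of each heavy link is sent reliably to the tail of each link that watches it. The watching link carries the first bit position at which this output is wrong, or position $1$ if there is none. A guard also carries the true bit at that position.
\item Node $A$ reliably passes the positions it receives to $B$. Node $B$ reliably sends the true bits at these positions to $t$.
\item Node $A$ sends the label of the received data to $B$, divided among its links. For each $j\ge1$, node $B$ decodes coordinate $i_j$ from the received label and the true data on $S_j$. It reliably tells $t$ whether the result equals the true symbol on $i_j$.
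\end{itemize}

Suppose that executions with bad sets $T_1,T_2$ are confusable. The links on which their codewords differ lie in $T_1\cup T_2$ and have total capacity above $\Delta$. So at least $2k$ of them are heavy. Let $Z_i$ be the set of differing heavy links in $T_i\setminus T_{3-i}$. Both sets are nonempty because $2k>z$.

Let $e\in Z_i$. In execution $i$, each link watching $e$ sends a position at which the two codewords differ. The true bit at this position cannot reach $t$ correctly in both executions. Hence every guard watching $e$ lies in $T_1\cup T_2$. Also every data link watching $e$ lies in $T_i$, since otherwise $A$ would receive the position in execution $i$, and therefore in both executions.

Each $G_j$ has at least $2p-2a>p$ links, and $T_1\cup T_2$ already contains $2k$ heavy links. So $T_1\cup T_2$ cannot contain two sets $G_j$, and $Z_1\cup Z_2\subseteq L_j\cup L_j'$ for a single $j$. If $Z_1\cup Z_2\subseteq L_j'$, at least $k$ heavy links lie in $T_1\cap T_2$. Then $|T_1|+|T_2|\ge3k+2p-2a>2z$, which is impossible. We may therefore assume that $Z_1$ meets $L_j$. It follows that $D_j\subseteq T_1$ and $E_j\subseteq T_2$. Since
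\[
2k+|G_j|+|D_j|+|E_j|=2z,
\]
we have accounted for all bad links in both executions.

If $j\ge1$, the data on $S_j$ and the label are thus delivered correctly in both executions, and $B$ decodes the symbol received on $i_j$. In execution~2 this link is not bad, so $B$ reports equality. It must then report equality in execution~1, so the codewords agree on $i_j$. Hence, for any $j\ge0$, they differ on links of total capacity at most $2k\Lambda+r(G_j)+|E_j|=\Delta$. This contradiction proves $C\ge R^*$.

Step 3) We derive a constraint on an arbitrary successful code of length $n$. Let $x(w)$ be the values on the data links for message $w$ when there are no errors. Let $\varphi(y)$ be what $A$ sends to $B$ on receiving $y$. Define
\[
\mathcal X_j(\xi,u)=\{w:\ x(w)_{S_j}=\xi,\text{ and }\varphi(y)=u\text{ for some $y$ that agrees with $x(w)$ outside }E_j\}.
\]
We claim that
\begin{equation}\label{eq:list}
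|\mathcal X_j(\xi,u)|\le M_j:=2^{n(R^*-a+|E_j|)}\qquad(0\le j\le J).
\end{equation}

For each $w$ in this set, record the error-free values on the heavy links and guards with index other than $j$, and the values that $B$ sends when it receives $u$. These links have total capacity $R^*-a+|E_j|$. Suppose that $w\ne w'$ have the same record, and let $y$ be a witness for $w'$. Under $w$, attack $L_j$, $D_j$ and $p-|D_j|$ guards of $G_j$. Under $w'$, attack $L_j'$, $E_j$ and the other $p-|E_j|$ guards of $G_j$. Each bad set has size $z$. Bad data links output their coordinates of $y$. Bad heavy links and guards copy their outputs from the other execution.

The links of $S_j$ and the guards of other indices watch no attacked link. If $j\ge1$, the link $i_j$ watches no attacked link under $w'$. So $A$ receives $y$ and $B$ receives $u$ in both executions, and the executions are confusable. This proves~\eqref{eq:list}.

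Step 4) Suppose that $C\ge R^*$. Given $\varepsilon>0$, take a successful code with $n$ large and $|\mathcal X|\ge2^{n(R^*-\varepsilon)}$. Put $\theta=2^{-\varepsilon n}/(2J)$. Call $w$ \emph{good} if, for every $j\ge1$, at least $\theta M_j$ messages $w'$ have $x(w')=x(w)$ outside $E_j$. The number of other messages is at most
\[
\sum_{j=1}^J2^{n(a-|E_j|)}\theta M_j=J\theta2^{nR^*}\le|\mathcal X|/2.
\]
By~\eqref{eq:list} with $j=0$, the good messages give at least $\frac122^{n(a-\varepsilon)}$ distinct vectors $x(w)$. Among these, choose a set $\Sigma$ of at least $\frac122^{n(a-h-\varepsilon)}$ vectors with a common value $u$ of $\varphi$.

Fix $j\ge1$ and $\xi$, and consider the vectors of $\Sigma$ that equal $\xi$ on $S_j$. Each value that they take on $i_j$ accounts for at least $\theta M_j$ messages in $\mathcal X_j(\xi,u)$. By~\eqref{eq:list} there are at most $1/\theta$ such values, and we number them. Each vector of $\Sigma$ now has $J$ numbers, one for each demand. The vectors with the most frequent $J$-tuple form a valid set of size at least $\theta^J|\Sigma|$. Hence $\sigma\ge a-h-(J+1)\varepsilon$, and we let $\varepsilon\to0$.\hfill$\blacksquare$

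\medskip
\emph{Proof of Lemma~\ref{lem:entropy}}: Let $\overline{\Gamma^*_\nu}$ be the closure of the set of functions $I\mapsto H(\xi_I)$, $I\subseteq[\nu]$, where $\xi_1,\dots,\xi_\nu$ are random variables on a finite probability space and $H$ here denotes entropy. This set is a convex cone~\cite{Yeung}. Yashfe~\cite[Theorem~1]{Yashfe} proved that no algorithm decides, given $\nu$ and an integer-valued function $g$ on the subsets of $[\nu]$, whether $g\in\overline{\Gamma^*_\nu}$.

Put $\rho=g([\nu])$. We may assume that $\nu\ge2$, $\rho>0$, $g(\emptyset)=0$ and $0\le g(I)\le\rho$ for all $I$, since the other cases are trivial. For each nonempty $I$, create a block $Y_I$ of $g(I)$ coordinates and a block $Y_I'$ of $\rho-g(I)$ coordinates. Thus $a=(2^\nu-1)\rho>\rho$. For each nonempty $I$, impose the demands which say that
\begin{itemize}
\item $Y_I$ and $(Y_{\{i\}})_{i\in I}$ determine each other;
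\item $(Y_I,Y_I')$ determines all other coordinates.
\end{itemize}
We show that $\sigma\ge\rho$ if and only if $g\in\overline{\Gamma^*_\nu}$.

Suppose that $\sigma\ge\rho$, and take the uniform distribution on a valid set of size at least $2^{n(\rho-\varepsilon)}$. The joint entropy of $(Y_{\{i\}})_{i\in I}$ equals $H(Y_I)$. It is at most $ng(I)$, and at least $n(\rho-\varepsilon)-H(Y_I')\ge n(g(I)-\varepsilon)$. Dividing by $n$ and letting $\varepsilon\to0$ gives $g\in\overline{\Gamma^*_\nu}$.

Conversely, take random variables with rational probabilities whose joint entropies are within $\varepsilon$ of $g$. For a suitable large $n$, let $\mathcal T$ be the set of sequences of length $n$ with exactly their joint type. The standard estimates for type classes give $|\mathcal T|\ge2^{n(\rho-2\varepsilon)}$. They also show that the projection of $\mathcal T$ onto the variables in $I$ has at most $2^{n(g(I)+\varepsilon)}$ elements, and that each fiber has at most $2^{n(\rho-g(I)+2\varepsilon)}$ elements.

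For a sequence in $\mathcal T$, write the number of its projection in $Y_I$ and its number within the fiber in $Y_I'$, using $n$ bits per coordinate. At most $2\varepsilon n+1$ bits of each number do not fit. Keep only the sequences with the most frequent string of these excess bits. They give distinct vectors, which form a valid set of size at least $2^{n(\rho-O(\varepsilon))}$, where the implied constant depends only on $\nu$. Hence $\sigma\ge\rho$.\hfill$\blacksquare$

\end{document}
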